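\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{result}{Result}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\qed}{\hfill$\Box$\medskip}
\begin{document}
\title{The fate of a phantom universe with an arbitrary increasing potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when a spatially flat universe dominated by a phantom field ends
at a finite time, assuming only that the potential $V$ is increasing and
unbounded. Each potential has a critical value of Newton's constant $G$, below
which all solutions are singular and above which all expand forever. This
value is given exactly by a variational formula. An explicit integral, free of
derivatives of $V$, locates it within a factor of four, and this factor is
optimal. The slow--climb criterion used in the literature is always sufficient
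for a singularity. It is necessary if $(\sqrt V)''\geq-3\pi G\sqrt V$, and the
constant $3\pi$ is optimal: beyond it the fate can depend on the initial data.
A further integral separates the Big Rip from the Big Freeze.
\end{abstract}
\begin{center} PACS numbers: 98.80.-k, 98.80.Jk, 95.36.+x \end{center}

\section{Introduction}

The cosmic acceleration discovered with type Ia supernovae \cite{SN} is
usually attributed to dark energy. Recent baryon acoustic oscillation data,
combined with other probes, favour an equation of state parameter $w=P/\rho$
that evolves and has been smaller than $-1$ \cite{DESI}. The simplest source
with $w<-1$ is a phantom, a scalar field whose kinetic term has the reversed
sign \cite{Caldwell}. Because of its quantum instabilities
\cite{instabilities} we treat it as an effective classical field.

A phantom climbs its potential and its density grows. The density may diverge
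at a finite time together with the scale factor (Big Rip \cite{BigRip}), or at
a finite time and a finite scale factor (type III singularity or Big Freeze
\cite{NOT,Freeze}). It may also diverge only after an infinite time (little
rip \cite{LittleRip}). These possibilities are reviewed in \cite{review}.

The first studies used particular potentials \cite{SamiToporensky,Guo} and
found, for example, that $V\propto\phi^\alpha$ gives a Big Rip only for
$\alpha>4$. Faraoni \cite{Faraoni} considered general potentials. He concluded
that, for an unbounded increasing potential, the field and the Hubble
parameter diverge, and he left open the problem of finding a sharp criterion
for this to happen in a finite time. Kujat, Scherrer and Sen \cite{KSS}
proposed an answer. For potentials with $V'/V\to0$ they neglected the
acceleration of the field (the slow--climb approximation) and obtained a Big
Rip precisely when
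\be \label{J}
J\equiv\int^{\infty}\frac{d\phi}{(\sqrt V)'}
=2\int^\infty\frac{\sqrt V}{V'}\,d\phi
\ee
converges. This is the criterion used in later work \cite{Astashenok}. The
approximation, however, is not implied by $V'/V\to0$, because the field has
inertia and can coast across a nearly flat stretch of the potential. Recent
dynamical systems treatments of general potentials avoid such stretches by
requiring $V'/V$ to be invertible \cite{Halder}.

Here we treat all unbounded increasing potentials, with no approximation and
no assumption on the asymptotic behaviour of their derivatives. Section~2
reduces the dynamics to one equation for an angle. Section~3 contains the main
results, a two--sided bound on the velocity of the field and the test for a
singularity that follows from it. Section~4 gives a condition under which the
criterion of \cite{KSS} is exact, and an explicit potential for which that
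criterion is false. Section~5 shows that all these results have optimal
constants, and that one potential can lead to both fates. Section~6 identifies
the type of the singularity and Section~7 adds ordinary matter. We set $c=1$
and $\kappa=8\pi G$.

\section{The phase space of a climbing phantom}

In a spatially flat Friedmann--Lema\^{\i}tre--Robertson--Walker universe with
scale factor $a(t)$, a phantom has density $\rho=V-\dot\phi^2/2$ and pressure
$P=-V-\dot\phi^2/2$. With $H=\dot a/a$, the field equations read
\be \label{field}
H^2=\frac{\kappa}{3}\,\rho\;,\qquad
\dot H=\frac\kappa2\,\dot\phi^2\;,\qquad
\ddot\phi+3H\dot\phi=V'\;.
\ee
Dots and primes stand for derivatives with respect to $t$ and $\phi$.

We call a potential {\em increasing} if it is of class $C^2$ on a half--line
$\phi\geq\phi_0$, with $V>0$ and $V'>0$ there, and $V\to+\infty$ as
$\phi\to+\infty$. All potentials below are of this kind. By a {\em solution}
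we mean the maximal future development of data with $H>0$, $\dot\phi>0$ and
$\phi=\phi_1\geq\phi_0$. Every expanding universe whose field stays on the
half--line reaches such a state. Otherwise $\dot\phi\leq0$ throughout, $\phi$
remains in a compact interval, the motion continues for all times, and
$\ddot\phi\geq\min V'>0$, which is absurd.

We use the notation
\be
W\equiv\sqrt V\;,\qquad \lambda\equiv\frac{W'}{W}=\frac{V'}{2V}\;,\qquad
h\equiv\sqrt\rho\;,\qquad k\equiv\sqrt{\frac{3\kappa}{2}}\;.
\ee
The starting point is a statement of \cite{Faraoni}, which we prove for
completeness: {\em along every solution $\phi$ increases to $+\infty$, and so
does $H$.}

Indeed, $d(a^3\dot\phi)/dt=a^3V'>0$ keeps $\dot\phi$ positive. If $\phi$ were
bounded, the first of eqs.~(\ref{field}) would bound $H$ and $\dot\phi$. The
solution would then exist for all times and satisfy
$\ddot\phi\geq\min V'-3H_{\max}\dot\phi$. Hence $\dot\phi$ would stay above a
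positive constant, a contradiction. We can therefore use
$\phi\in[\phi_1,\infty)$ as the independent variable, and eqs.~(\ref{field})
give the Hamilton--Jacobi equation \cite{SalopekBond,Guo}
\be \label{HJ}
h'=k\sqrt{W^2-h^2}\;.
\ee
A bounded $h$ would have $h'\to\infty$, so $h$ and $H$ diverge.\qed

In particular there are no sudden singularities, at which $H$ would stay
finite. We call a solution {\em singular} if its remaining lifetime $T$ is
finite, and {\em eternal} otherwise.

Define the angle $\theta\in(0,\pi/2)$ by
\be
h=W\cos\theta\;,\qquad \dot\phi=\sqrt2\,W\sin\theta\;,
\ee
so that $w=-1-2\tan^2\theta$. Eq.~(\ref{HJ}) becomes
\be \label{angle}
\theta'=\lambda\cot\theta-k\;,
\ee
and the lifetime and the scale factor follow from
\be \label{T}
T=\frac1{\sqrt2}\int_{\phi_1}^\infty\frac{d\phi}{W\sin\theta}\;,\qquad
(\ln a)'=\frac k3\cot\theta\;.
\ee
Conversely, every initial angle in $(0,\pi/2)$ defines a solution. The
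comparison theorem for scalar differential equations applies to
eq.~(\ref{angle}): distinct orbits do not cross, and raising $\lambda$,
lowering $k$ or raising the initial angle cannot lower $\theta$ at any later
$\phi$. Comparison arguments were applied to the Hamilton--Jacobi equation of
a canonical field in \cite{Alvarez}.

\section{General increasing potential}

For $q>0$ and $\phi\geq\phi_0+\pi/(2q)$ define
\be \label{Theta}
\Theta_q(\phi)\equiv\max_{0\leq\ell\leq\pi/(2q)}
\left[\arccos\sqrt{\frac{V(\phi-\ell)}{V(\phi)}}-q\,\ell\right],\qquad
I_q\equiv\int^\infty\frac{d\phi}{\sqrt V\;\Theta_q}\;.
\ee
The bracket weighs the rise of the potential over the last stretch of length
$\ell$ against the loss to friction over that stretch. It is positive for
small $\ell>0$, and it would be negative for $\ell>\pi/(2q)$. Thus $\Theta_q$
is continuous, takes values in $(0,\pi/2)$, and does not increase with $q$.

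\begin{result} \label{Rbounds}
For every increasing potential and every solution,
\be \label{bounds}
\sin\Theta_k(\phi)\;\leq\;\frac{\dot\phi}{\sqrt{2V}}\;\leq\;
\sqrt2\,\sin\Theta_{k/2}(\phi)
\qquad\mbox{for }\;\phi\geq\phi_1+\frac\pi k\;.
\ee
Hence all solutions are singular if $I_k<\infty$, and all are eternal if
$I_{k/2}=\infty$.
\end{result}

To prove the lower bound, fix $\phi$ and set
$\gamma(y)=\arccos[h(y)/W(\phi)]$ for $\phi_1\leq y\leq\phi$. Since
$W(y)\leq W(\phi)$, eq.~(\ref{HJ}) gives $d\gamma/dy\geq-k$. Using
$h<W$ at $\phi-\ell$,
\[
\theta(\phi)=\gamma(\phi)\geq\gamma(\phi-\ell)-k\ell
\geq\arccos\frac{W(\phi-\ell)}{W(\phi)}-k\ell\;.
\]
Maximizing over $\ell$ gives $\theta\geq\Theta_k$.

For the upper bound, put $m=\Theta_{k/2}(\phi)$ and
$\alpha(y)=m+k(\phi-y)/2$. Let $y_0$ be the point where $\alpha=\pi/2$, so
that $0<\phi-y_0<\pi/k$. By the definition of $m$,
\[
W(y)\geq W(\phi)\cos\alpha(y)\qquad\mbox{for }y_0\leq y\leq\phi\;.
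\]
The function $g(y)=W(\phi)\cos^2\alpha(y)$ has derivative
$g'=kW(\phi)\sin\alpha\cos\alpha$, and therefore
\[
g^2+\frac{g'^2}{k^2}=W(\phi)^2\cos^2\alpha\leq W(y)^2\;.
\]
Wherever $h<g$ we thus have $h'=k\sqrt{W^2-h^2}>k\sqrt{W^2-g^2}\geq g'$. As
$g(y_0)=0<h(y_0)$, the difference $g-h$ can never become positive. At $y=\phi$
this says $\cos\theta\geq\cos^2m$, whence
$\sin^2\theta\leq1-\cos^4m\leq2\sin^2m$.

The statement on the lifetime follows from eq.~(\ref{T}) and from
$2\Theta/\pi\leq\sin\Theta\leq\Theta$.\qed

The bounds (\ref{bounds}) do not involve the initial velocity, and they hold
however irregular $V'$ may be. For constant small $\lambda$ one has
$\Theta_q\simeq\lambda/(2q)$, so both bounds are comparable with the
slow--climb value $\theta\simeq\lambda/k$.

Next we keep $V$ fixed and vary Newton's constant, that is, $k$. With the
convention $\sup\emptyset=0$, define
\be \label{qstar}
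q_*\equiv\sup\{q>0:\;I_q<\infty\}\;,\qquad
h_q(\phi)\equiv\inf_{u(\phi)=1}\int_{\phi_0}^{\phi}
\sqrt{V\,(u'^2+q^2u^2)}\;dy\;,
\ee
where the infimum runs over $C^1$ functions $u(y)$ on $[\phi_0,\phi]$.

\begin{result} \label{Rcritical}
Every increasing potential has a critical coupling $k_c\in[0,\infty]$ such
that all solutions are singular for $k<k_c$ and all are eternal for $k>k_c$.
It satisfies
\be \label{kc}
k_c=\sup\left\{q>0:\;\int^\infty\frac{d\phi}{\sqrt{V-h_q^2}}<\infty\right\},
\qquad q_*\leq k_c\leq2q_*\;.
\ee
\end{result}

To see this, take $k_1<k_2$ and any two solutions $\theta_1,\theta_2$ for
these couplings. Wherever $\theta_1\leq\theta_2$, eq.~(\ref{angle}) gives
$(\theta_1-\theta_2)'\geq k_2-k_1$. Hence $\theta_1>\theta_2$ from some point
on. By eq.~(\ref{T}), if one solution is singular for $k_2$, then all are
singular for $k_1$. The supremum of the couplings that admit a singular
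solution is therefore the required $k_c$, and Result~\ref{Rbounds} gives
$q_*\leq k_c\leq2q_*$.

Now let $\theta$ solve eq.~(\ref{angle}) with $k=q$ and
$\theta(\phi_0)=\pi/2$. It lies in $(0,\pi/2)$ for $\phi>\phi_0$, and
$h=W\cos\theta$ vanishes at $\phi_0$. For any $u$,
\[
(uh)'=W\,(u'\cos\theta+qu\sin\theta)\leq W\sqrt{u'^2+q^2u^2}\;,
\]
with equality if $u>0$ and $u'/u=q\cot\theta$, that is, $u\propto a^3$.
Integration gives $h=h_q$. The integral in eq.~(\ref{kc}) thus converges
exactly when this solution is singular, which proves the formula.\qed

The formula for $h_q$ is Jacobi's principle in minisuperspace
(cf.~\cite{Townsend}). It is exact but implicit, whereas $I_q$ is explicit. If
$q_*$ is $0$ or $\infty$, the integrals $I_q$ decide the fate for every value
of $G$. Otherwise they decide it outside the window $q_*\leq k\leq2q_*$, which
spans a factor of four in $G$.

Replacing $V(\phi)$ by $V(b\phi)$ in eq.~(\ref{angle}) is equivalent to
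replacing $k$ by $k/b$. At fixed $G$, therefore, the fate is independent of
the initial data for all members of the family $V(b\phi)$, $b>0$, with at most
one exception.

\section{Potential with bounded concavity}

We now relate these results to the slow--climb integral (\ref{J}). One half of
the criterion of \cite{KSS} needs no additional hypothesis.

\begin{result} \label{Rsufficient}
If $J<\infty$, all solutions are singular, for every value of $G$. The
lifetime of the solution with initial angle $\theta_1$ obeys
\be \label{Tbound}
\sqrt2\,T\leq\int_{\phi_1}^\infty\frac{d\phi}{W}
+k\int_{\phi_1}^\infty\frac{d\phi}{W'}
+\frac{|\ln\sin\theta_1|}{k\,W(\phi_1)}<\infty\;.
\ee
\end{result}

Multiplying eq.~(\ref{angle}) by $\cot\theta$ and completing a square gives
\[
(\ln\sin\theta)'+k\cot\theta=\lambda\cot^2\theta
\geq2k\cot\theta-\frac{k^2}{\lambda}\;.
\]
It follows that
\[
\frac1{\sin\theta}\leq1+\cot\theta
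\leq1+\frac k\lambda+\frac1k(\ln\sin\theta)'\;.
\]
Divide by $W$ and integrate over $[\phi_1,X]$. Since $\ln\sin\theta\leq0$ and
$W'>0$, an integration by parts bounds the last term by
$|\ln\sin\theta_1|/[kW(\phi_1)]$. Letting $X\to\infty$ gives the first
inequality in (\ref{Tbound}). Finally, the Cauchy--Schwarz inequality
\[
(\phi-\phi_1)^2\leq[W(\phi)-W(\phi_1)]\int_{\phi_1}^\infty\frac{dy}{W'}
\]
shows that $W$ grows at least quadratically, so $1/W$ is integrable.\qed

The other half holds when the potential does not flatten too abruptly.

\begin{result} \label{Rnecessary}
Suppose that
\be \label{concavity}
(\sqrt V)''\geq-\frac{3\kappa}{8}\,\sqrt V
\ee
for all large $\phi$, or that $V$ is convex for large $\phi$. Then all
solutions are singular if $J<\infty$, and all are eternal if $J=\infty$.
\end{result}

For the proof, let $\omega>0$ and $\psi=\arctan(\lambda/\omega)$. From
$\lambda'=W''/W-\lambda^2$ one finds
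\be \label{psi}
W''+\omega^2W\geq0\quad\Longleftrightarrow\quad\psi'\geq-\omega\;.
\ee
Assume this for large $\phi$. Then $\psi(\phi-s)\leq\psi(\phi)+\omega s$.
Integrating $(\ln W)'=\omega\tan\psi$ we obtain, as long as
$\psi(\phi)+\omega\ell<\pi/2$,
\[
\frac{W(\phi-\ell)}{W(\phi)}
\geq\frac{\cos[\psi(\phi)+\omega\ell]}{\cos\psi(\phi)}
\geq\cos[\psi(\phi)+\omega\ell]\;.
\]
The arccosine in eq.~(\ref{Theta}) is thus at most $\psi(\phi)+\omega\ell$,
and for larger $\ell$ this bound is trivial. Hence
$\Theta_\omega\leq\psi\leq\lambda/\omega$ for large $\phi$, and
\be \label{implication}
W''+\omega^2W\geq0\;\mbox{ and }\;J=\infty
\quad\Longrightarrow\quad I_\omega=\infty\;.
\ee
Condition (\ref{concavity}) is the case $\omega=k/2$, so
Results~\ref{Rbounds} and \ref{Rsufficient} prove the claim.

If instead $V$ is convex, then $x\equiv1-V(\phi-\ell)/V(\phi)\leq2\lambda\ell$.
The arccosine equals $\arcsin\sqrt x\leq\frac\pi2\sqrt{2\lambda\ell}$, so that
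$\Theta_q\leq\pi^2\lambda/(8q)$. Again $J=\infty$ implies
$I_{k/2}=\infty$.\qed

At a hilltop, equality in (\ref{concavity}) would read $V''=-9H^2/4$, the
familiar condition for critical damping. Result~\ref{Rnecessary} covers the
power laws of \cite{SamiToporensky,Guo} and the potentials
$\exp(b\phi^p)$, $b,p>0$, of \cite{KSS}, and confirms the lifetimes found
there.

Without a hypothesis of this kind the slow--climb criterion is false, even
when $V'/V\to0$. In suitable units, consider
\be \label{example}
V=\left(\phi^3+\phi+\sin\phi^3\right)^2\;,\qquad\phi\geq1\;.
\ee
Here $W'=3\phi^2(1+\cos\phi^3)+1$ is positive and $V'/V\to0$. On the intervals
$|\phi^3-(2n+1)\pi|\leq n^{-1/3}$ the derivative $W'$ is bounded uniformly in
$n$. Their lengths are of order $1/n$, so $J=\infty$ and the criterion of
\cite{KSS} predicts eternal expansion. On the other hand, for $\ell=b/\phi$,
\[
W(\phi)-W(\phi-\ell)\geq\phi^3-(\phi-\ell)^3-2=3b\phi\,[1+o(1)]\;.
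\]
Using $\arccos(1-x)\geq\sqrt{2x}$ and choosing $b=3/(2q^2)$ gives
\[
\phi\,\Theta_q\geq\sqrt{6b}-qb+o(1)=\frac{3}{2q}+o(1)\;.
\]
Thus $I_q<\infty$ for every $q$, and all solutions are singular for every
value of $G$.

\section{Potential with steps}

Potentials that alternate between steep and nearly flat parts show that the
preceding results cannot be sharpened. They also show that the exceptional
case $k=k_c$ of Result~\ref{Rcritical} really is exceptional.

\begin{result} \label{Rtwofates}
Fix $G$, a number $\omega>k/2$, and two angles
$0<\theta_B^0<\theta_A^0<\pi/2$. There is an increasing $C^\infty$ potential
on $[0,\infty)$, with $V'/V\to0$ and $W''+\omega^2W\geq0$, for which every
solution with $\theta(0)\geq\theta_A^0$ ends in a Big Rip and every solution
with $\theta(0)\leq\theta_B^0$ is eternal.
\end{result}

The construction is given in the Appendix. Each fate occurs on an open set of
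initial data, so no property of the potential alone can decide the fate of
every solution in full generality. For this potential $k_c=k$. Moreover
$J=\infty$ by Result~\ref{Rsufficient}, and then $I_\omega=\infty$ by
(\ref{implication}), although singular solutions exist. Since $\omega$ can be
arbitrarily close to $k/2$, three constants are optimal: $3\kappa/8$ in
(\ref{concavity}), the index $k/2$ in Result~\ref{Rbounds}, and the factor $2$
in (\ref{kc}).

The index $k$ in Result~\ref{Rbounds}, and with it the inequality
$q_*\leq k_c$, is optimal as well.

\begin{result} \label{Rlower}
For every $q\in(0,k)$ there is an increasing $C^\infty$ potential with
$I_q<\infty$ that has an eternal solution.
\end{result}

We prescribe the solution and deduce the potential. Choose $L>0$ with
$qL<\pi/2$. Extend $\max\{q(L-\delta-\phi),0\}$ periodically from $[0,L)$ and
convolve it with a narrow smooth non--negative kernel. For small $\delta>0$
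this gives a smooth periodic function $\sigma$ that vanishes on an interval
and satisfies $0\leq\sigma\leq qL$, $\sigma'\geq-q$ and
\[
S\equiv k\int_0^L\tan\sigma\,d\phi>q\int_0^L\tan(qz)\,dz=-\ln\cos(qL)\;.
\]
Put $\theta=\sigma+\epsilon\,e^{-\phi^2}$ for $\phi\geq0$, with $\epsilon>0$
so small that $\theta<\pi/2$ and $\theta'>-k$. Define $W$ by
$W'/W=(\theta'+k)\tan\theta>0$, so that $\theta$ solves eq.~(\ref{angle}).
Then
\[
\ln\frac{W(\phi)}{W(\phi-L)}=\ln\frac{\cos\theta(\phi-L)}{\cos\theta(\phi)}
+k\int_{\phi-L}^\phi\tan\theta\,dy\;\longrightarrow\;S
\qquad(\phi\to\infty)\;.
\]
Hence $W$ grows exponentially and
$\liminf\Theta_q\geq\arccos e^{-S}-qL>0$, which gives $I_q<\infty$. On the
intervals where $\sigma=0$, however,
$W\sin\theta\leq\epsilon We^{-\phi^2}\to0$, and therefore $T=\infty$.\qed

\section{Steep potential}

It remains to distinguish the Big Rip from the Big Freeze. Here the answer
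depends neither on $G$ nor on the initial data.

\begin{result} \label{Rfreeze}
For every increasing potential and every solution, the scale factor is bounded
if and only if
\be \label{F}
F\equiv\int^\infty\frac{U(\phi)}{\sqrt{V(\phi)}}\,d\phi<\infty\;,\qquad
\mbox{where }\;U(\phi)\equiv\int_{\phi_0}^\phi\sqrt V\,dy\;.
\ee
If $F<\infty$, all solutions end in a Big Freeze. If $F=\infty$, every
singular solution ends in a Big Rip.
\end{result}

First note that integrability of $\cos\theta$ forces $\theta\to\pi/2$. Indeed
$\theta'\geq-k$, so $\theta(\phi)\leq\pi/2-\delta$ implies
$\theta\leq\pi/2-\delta/2$ on the whole interval $[\phi-\delta/(2k),\phi]$. By
eq.~(\ref{T}), $a$ is therefore bounded if and only if $\cos\theta=h/W$ is
integrable.

Now $h'=kW\sin\theta$ and $U\to\infty$, so $h\leq2kU$ for large $\phi$. Hence
$F<\infty$ makes $\cos\theta$ integrable. Conversely, if $\cos\theta$ is
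integrable, then $\sin\theta\to1$ and $h\sim kU$, which gives $F<\infty$. A
bounded scale factor implies a finite lifetime because $H$ is positive and
increasing.\qed

For $V\propto\exp(b\phi^p)$ one has $U/W\sim2\phi^{1-p}/(bp)$, so a Big Freeze
occurs exactly when $p>2$. This corrects the statement in
\cite{SamiToporensky,KSS} that $V\propto e^{b\phi^2}$ leads to a finite scale
factor. For that potential $h\leq2kU=o(W)$, hence $\theta\to\pi/2$,
$\cot\theta\sim k/(b\phi)$, and $\ln a\sim(\kappa/2b)\ln\phi$. The divergence
is slow, but the singularity is a Big Rip. The potential (\ref{example}) also
has $F=\infty$ and gives a Big Rip.

\section{Matter, curvature and shear}

Let the Friedmann equation be $3H^2=\kappa[\rho+\rho_m(a)]$, where
$\rho_m\geq0$ is a smooth non--increasing function and the field equation for
$\phi$ is unchanged. This includes dust, radiation, negative spatial curvature
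and the shear of Bianchi~I models. We consider data with $H>0$, $\dot\phi>0$,
$\phi\geq\phi_0$ and $\rho>0$.

\begin{result} \label{Rmatter}
These solutions are singular if $k<k_c$. They are eternal whenever all
solutions without matter are eternal, in particular if $k>k_c$ or
$I_{k/2}=\infty$. The criteria in terms of $J$ and $F$ in
Results~\ref{Rsufficient}, \ref{Rnecessary} and \ref{Rfreeze} hold unchanged.
\end{result}

Since $\dot\rho=3H\dot\phi^2$, the density $\rho$ increases and $H$ stays
above a positive constant. The argument of Section~2 again gives
$\phi\to\infty$. Eqs.~(\ref{HJ}), (\ref{angle}) and (\ref{T}) hold with $k$
replaced by
\[
\tilde k(\phi)=k\sqrt{1+\rho_m/\rho}\;\geq k\;.
\]
As before $\rho\to\infty$, so $\tilde k$ decreases to $k$. By comparison,
$\theta$ lies below a solution without matter for the coupling $k$. For every
$\epsilon>0$ it eventually lies above a solution without matter for the
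coupling $k+\epsilon$. This proves the first two statements. They imply the
criteria in terms of $J$, because $J<\infty$ gives $k_c=\infty$. The proof of
Result~\ref{Rfreeze} applies with different constants, since $\tilde k$ lies
between two positive numbers.\qed

\section{Discussion and conclusions}

For an arbitrary increasing potential, the velocity of a phantom field is
bounded on both sides by the rise of the potential over a preceding interval
of Planckian length. This yields an answer to the question left open in
\cite{Faraoni}. The universe is singular for $k<k_c$ and eternal for $k>k_c$,
with $k_c$ given by (\ref{kc}). At $k=k_c$ the initial data can matter, so a
criterion that involves only the potential cannot cover that case. The
slow--climb integral of \cite{KSS} gives the correct answer under the
concavity bound (\ref{concavity}), whose constant is optimal. The integral
(\ref{F}) then fixes the type of the singularity.

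The analysis has limits. When $0<q_*<\infty$, the explicit integrals $I_q$
place $k_c$ only in the interval $[q_*,2q_*]$. Section~5 shows that they
cannot do better, and inside this interval we have only the variational
formula. Potentials with maxima at arbitrarily large $\phi$, which can trap
the field, are not covered. We have also assumed homogeneity, and large
inhomogeneities may change the outcome \cite{Simpson}. Finally, all results
are classical, and quantum effects must become important before the density
diverges.

\section*{Appendix: a potential with two fates}
\renewcommand{\theequation}{A.\arabic{equation}}\setcounter{equation}{0}

We prove Result~\ref{Rtwofates}. Fix $\omega>k/2$ and describe the potential
by $W(0)=1$ and $\lambda=\omega\tan\psi$. By (\ref{psi}) we need a smooth
$\psi$ with values in $(0,\pi/2)$, with $\psi'\geq-\omega$ and $\psi\to0$. Let
$A$ and $B$ be the solutions with initial angles $\theta_A^0$ and
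$\theta_B^0$. In intermediate steps $\psi$ may be piecewise linear and may
vanish.

The construction uses the fact that an underdamped field overshoots a hilltop.
Overshooting of flat regions is well known in inflation \cite{overshoot}. We
need it in the following form: {\em if $\psi=\omega(y-\phi)$ on an interval
ending at $y$, every solution of eq.~(\ref{angle}) reaches $y$ with
$\theta(y)>0$.}

Indeed, $\theta$ stays positive for $\phi<y$, where $\lambda>0$. It has a
limit at $y$ because $\theta+k\phi$ is non--decreasing. Suppose that the limit
is zero, and set $z=y-\phi$ and $r=\theta/z$. Then $r\leq k$. Choose $\eta<1$
with $2\omega\sqrt\eta>k$. For small $z$ we have $\theta\cot\theta\geq\eta$
and $\lambda\geq\omega^2z$, hence
\[
z\,r'=\theta'+r\geq\frac{\eta\omega^2}{r}+r-k\geq2\omega\sqrt\eta-k>0\;.
\]
Since $\int d\phi/z$ diverges at $y$, this forces $r\to\infty$, a
contradiction.

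Choose $\pi/2>\beta_0>\beta_1>\dots$ with $\beta_n\to0$, and put
$\lambda_n=\omega\tan\beta_n$. We build $\psi$ on successive cells
$[x_n,x_{n+1}]$, starting from $x_0=0$. Once $\psi$ is known on $[0,x_n]$,
define
\be
\tau_n=\frac{1}{\sqrt2\,W(x_n)}\left(\frac1{\lambda_n}+\frac{k}{\lambda_n^2}
+\frac{|\ln\sin\theta_A(x_n)|}{k}\right).
\ee
By (\ref{Tbound}), $\tau_n$ bounds the time spent by $A$ on any interval that
starts at $x_n$ and on which $\psi=\beta_n$.

We shall find $x_{n+1}\geq x_n+1$ and a smooth $\psi$ on the cell, with
$0<\psi\leq\beta_n$ and $\psi'\geq-\omega$, equal to $\beta_n$ near $x_n$ and
to $\beta_{n+1}$ near $x_{n+1}$, such that
\be \label{goal}
t_A<\tau_n+2^{-n}\;,\quad\;\tau_{n+1}<2^{-n}\;,\quad\;t_B>1\;,\quad\;
W(x_{n+1})>2W(x_n)\;.
\ee
Here $t_A$ and $t_B$ are the times taken by $A$ and $B$ to cross the cell.
Start from a profile with four pieces:
\begin{enumerate}
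\item $\psi=\beta_n$ on $[x_n,x_n+D]$, with $D\geq1$;
\item $\psi=\omega(y-\phi)$ up to $y=x_n+D+\beta_n/\omega$;
\item $\psi=0$ on $[y,y+p]$, with $p=[\theta_A(y)+\theta_B(y)]/(2k)$;
\item $\psi=\beta_{n+1}$ on $(y+p,x_{n+1}]$, with $x_{n+1}=y+p+1$.
\end{enumerate}
Below, $c$ and $C$ denote positive constants that may depend on $n$ and on the
previous cells, but not on $D$.

On the first piece eq.~(\ref{angle}) is autonomous, and $\theta_B$ stays above
the smaller of $\theta_B(x_n)$ and $\arctan(\lambda_n/k)$. Compare $B$ with
the solution that enters the second piece at this smaller value. The overshoot
property gives $\theta_A>\theta_B\geq c$ on all of $[x_n,y]$. There
$(\theta_A-\theta_B)'\geq-C(\theta_A-\theta_B)$, so that
\[
\Delta\equiv\theta_A(y)-\theta_B(y)\geq c\,e^{-CD}\;.
\]
On the last three pieces, moreover, $W\geq W(x_n)e^{\lambda_nD}$.

On the third piece $\theta'=-k$. The angle of $B$ vanishes before the end of
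this piece, and the integral (\ref{T}) diverges logarithmically there, so $B$
stalls. The solution $A$ crosses it and leaves with the angle $\Delta/2$. The
time spent by $A$ on the second and third pieces is at most
\[
Ce^{-\lambda_nD}\left(1+\int_{\Delta/2}^{\pi/2}
\frac{d\theta}{\sin\theta}\right)\leq C(1+D)\,e^{-\lambda_nD}\;.
\]
By (\ref{Tbound}), the time spent on the fourth piece obeys a bound of the
same form. So does $\tau_{n+1}$, because
$\theta_A(x_{n+1})\geq\min\{\Delta/2,\arctan(\lambda_{n+1}/k)\}$. We can
therefore fix $D$ so large that the first, second and fourth inequalities in
(\ref{goal}) hold.

Next replace $\psi$ by $\max\{\psi,\epsilon\}$, with
$0<\epsilon<\beta_{n+1}$, keeping $D$ and $p$ fixed. This cannot lower $W$ or
$\theta_A$, so those three inequalities persist. Now $B$ crosses the cell. As
$\epsilon\to0$, the functions $W$ and $\theta_B$ converge to their former
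values uniformly on compact intervals that end before the stalling point.
Hence $t_B\to\infty$, and we fix $\epsilon$ so that $t_B>1$.

Finally, extend $\psi$ by constants outside the cell and convolve it with a
narrow smooth non--negative kernel of unit integral. Its only jump is upwards,
so $\psi+\omega\phi$ is non--decreasing before and after the convolution. The
bounds $\epsilon\leq\psi\leq\beta_n$ and the values near the two ends are
preserved. As the kernel shrinks, $\lambda$ converges in $L^1$. Both angles
lie in a compact subset of $(0,\pi/2)$ on the cell, so by Gronwall's
inequality they converge uniformly, as does $W$. The strict inequalities
(\ref{goal}) therefore survive, and the inductive step is complete.

The resulting potential is smooth and unbounded, with $V'>0$, $V'/V\to0$ and
$W''+\omega^2W\geq0$. By (\ref{goal}), the lifetime of $A$ is at most
$\sum_n(\tau_n+2^{-n})<\infty$, while that of $B$ is infinite. Since orbits do
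not cross, all solutions above $A$ are singular and all those below $B$ are
eternal. Because $\lambda\leq\lambda_0$, each angle stays below a constant
smaller than $\pi/2$. Eq.~(\ref{T}) then gives $a\to\infty$, so the
singularities are Big Rips.\qed

\end{document}
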